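\documentclass{amsart}
\usepackage{amssymb}
\newcommand\EE{{\mathcal E}}
\newcommand\FF{{\mathcal F}}
\newcommand\LL{{\mathcal L}}
\newcommand\DD{{\mathcal D}}
\newcommand\OO{{\mathcal O}}
\newcommand\BB{{\mathcal B}}
\newcommand\KK{{\mathbb K}}
\newcommand\g{{\mathfrak g}}
\newcommand\ai{{\mathfrak a}}
\newcommand\Oh{{\widehat\Omega}}
\newcommand\dd{{\mathbf d}}
\newcommand\pr[2]{\langle #1,#2\rangle}
\newcommand\ord{\operatorname{ord}}
\newcommand\gr{\operatorname{gr}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\alt{\operatorname{alt}}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{dfn}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}

\title[Inverse Orbit Reduction]{Inverse Orbit Reduction, and the Monge
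Problem for Systems with One Arbitrary Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider analytic PDE systems in any number $k$ of independent variables
whose solutions depend on one arbitrary function of $k$ variables. It is
proved that the general solution of such a system is given by a differential
operator applied to arbitrary functions if and only if the system is locally
the orbit reduction of an unconstrained jet space by a Lie pseudogroup fixing
the independent variables.

Every such formula is shown to factor through a linear system, and the given
system is the quotient of this linear system by a pseudogroup whose orbits
depend on functions of at most $k-2$ variables. This is a L\"uroth theorem for
partial differential equations.

The existence of the formula is equivalent to the existence of a symmetric
connection on the double dual of the linearized system, and an algorithm for
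deciding this is given. The orbit reductions of the jet space of hypersurfaces
by Lie groups of contact transformations are also characterized.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

In this paper we find all PDE systems with one functional degree of freedom
that can be solved explicitly, and we show that each of them is an orbit
reduction.

When a group acts on a jet space, the syzygies among its differential
invariants form a PDE system. This reduced system was studied for Lie groups by
V.~Itskov \cite{It}, and for algebraic pseudogroups by B.~Kruglikov and
V.~Lychagin \cite{KL}. It is usually nonlinear, yet its solutions are known:
one evaluates the invariants on arbitrary functions. Itskov therefore posed the
{\it inverse problem of reduction}, which asks to recognize the systems arising
in this way from an unconstrained jet space. He also pointed out that
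infinite-dimensional groups would be needed.

Behind this question stands the {\it Monge problem}: when can the general
solution of a system be expressed through arbitrary functions and finitely many
of their derivatives? The difficulty is that the number of derivatives is not
known in advance. For ordinary differential equations with one arbitrary
function D.~Hilbert \cite{Hi} found an equation with no such expression, and
\'E.~Cartan \cite{Ca} gave the complete answer. For several independent
variables the problem was considered by E.~Goursat \cite{Go}; see also
\cite{Ch}. It is solved for linear systems, where the condition is that a
certain module has no torsion \cite{CQR}.

The algebraic counterpart of Cartan's result is the differential L\"uroth
theorem of J.~F.~Ritt and E.~R.~Kolchin \cite{Ri,Ko}. Kolchin showed that it
fails for partial derivatives, since the field generated by $u_x$ and $u_y$ has
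no single generator. W.~Li and C.-R.~Wei \cite{LW} determined which subfields do
have a single generator. Their theorem is the closest earlier result, and it
leaves the remaining subfields undescribed.

Kolchin's field consists of the invariants of the group $u\mapsto u+c$. It turns
out (Theorem \ref{thm-orbit}) that orbit reduction explains every failure of the
L\"uroth theorem: in any number of variables, a system with one arbitrary
function is explicitly solvable exactly when it is an orbit reduction of an
unconstrained jet space. Such a system is moreover a quotient of a {\it linear}
system by a small pseudogroup (Theorem \ref{thm-linear}). Starting from three
variables this pseudogroup can be infinite-dimensional. Theorem
\ref{thm-criterion} decides explicit solvability by a finite computation that
does not refer to the order of the unknown formula.

All the results are local and concern generic points. In Theorems
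\ref{thm-orbit}--\ref{thm-criterion} the independent variables are kept fixed,
as in \cite{Ri,Ko,LW}. Theorem \ref{thm-contact} allows them to change, and
solves the inverse problem for Lie groups acting on hypersurfaces. We do not
settle the general Monge problem with a change of independent variables.

The proofs use the double dual of the linearized system. When this module is
free, a count of orders in the spirit of \cite{Ri,LW} is enough. In general it
is not free, a phenomenon familiar from the ideals of the Weyl algebra
\cite{BW}, and it may a priori vary with the solution at which we linearize. We
measure the variation by a filtered version of the Atiyah class \cite{At}. The
main step, carried out in section \ref{sec-variation}, shows that an explicit
solution of any order forces this class to vanish.

\section{Explicitly solvable systems}
\subsection{Preliminaries: systems and their modules.}

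All objects are analytic over $\KK=\mathbb R$ or $\mathbb C$. A {\it domain} is
a product $U\times\KK^\infty$, where $U$ is a connected open subset of some
$\KK^N$. Each function on a domain depends on finitely many coordinates. A {\it
generic} point is a point outside the zero set of a suitable nonzero function.
A statement holds {\it locally} if it holds after the domains are replaced by
nonempty subdomains. Our arguments work inside any given subdomain, so their
conclusions hold near every point of a dense open set.

By a {\it system} $\EE$ we mean the infinite prolongation, near a regular point,
of finitely many formally integrable equations for functions
$w=(w^1,w^2,\dots)$ of $x=(x^1,\dots,x^k)$, the number of unknowns being finite.
It is a domain whose coordinates are the $x^i$ and the parametric derivatives of
$w$, and it carries the commuting total derivatives $D_i$. The system with
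unknowns $u^1,\dots,u^q$ and no equations is the {\it unconstrained jet space}
$J$. A {\it morphism} of systems is a map preserving the $x^i$ and the $D_i$. It
is {\it dominant} if the pullbacks of any finitely many coordinates are
functionally independent.

\begin{dfn}
A parametrization of $\EE$ is a dominant morphism from a subdomain of an
unconstrained jet space to $\EE$. A system having a parametrization is called
explicitly solvable.
\end{dfn}

Thus a parametrization is a formula $w=W(x,u,\partial u,\dots,\partial^Nu)$ that
satisfies the equations of $\EE$ for all $u$, and satisfies no further
equations.

\begin{dfn}
Let $\pi:\FF\to\EE$ be dominant, and let $\g$ be a sheaf of Lie algebras of
infinitesimal symmetries of $\FF$. We call $\EE$ the orbit reduction $\FF/\g$
if, at generic points, the covectors vanishing on all germs of $\g$ are exactly
the pullbacks of covectors on $\EE$.
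\end{dfn}

In other words, the functions on $\EE$ are the differential invariants. Our
sheaves $\g$ will be given by linear determining equations, so their flows
generate Lie pseudogroups. For a Lie group acting on $J$ one obtains the
infinite prolongation of the reduced system of \cite{It}.

Let $K$ be the fraction field of the ring of functions on $\EE$. Let
$\DD=K[D_1,\dots,D_k]$ be the ring of total differential operators, filtered by
the order, and let $S=\gr\DD$ be the polynomial ring of symbols. Tensor products
are over the ground field unless stated otherwise. We write $\dd$ for the
exterior derivative and $d=\dd-\sum\dd x^i\wedge D_i$ for its vertical part. The
contact forms $df$, $f\in K$, span a left $\DD$-module $\Omega$, generated by
the components of $dw$. We call it {\it the module of} $\EE$. Its rank over
$\DD$ is the {\it rank of} $\EE$. This is the number of arbitrary functions of
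$k$ variables in the general solution. Put
$$\Theta=\Hom_\DD(\Omega,\DD),\qquad \Oh=\Hom_\DD(\Theta,\DD),$$
and denote by $\pr\omega Z\in\DD$ the pairing of $\omega\in\Oh$ with an element
$Z$ of the right module $\Theta$. The module $\Omega$ is {\it reflexive} if
$\Omega=\Oh$. All these constructions commute with extensions of the
differential field $K$.

We shall use the following standard facts (see \cite{Bj,CQR}). The ring $\DD$ is
a Noetherian Ore domain, and the dual of a finitely generated module is
reflexive. If $M$ is finitely generated and the support of $\gr M$ has
codimension $\geq2$, then $\Hom(M,\DD)=\Ext^1(M,\DD)=0$. If $\Omega$ is
torsion-free, then $\Omega\subset\Oh$ and $\Oh/\Omega$ is such a module. For
every left module $M$ the module $\DD\otimes M$, with the diagonal action, is
free; hence $\Oh\otimes M$ is torsion-free. Finally, by the existence of
Gr\"obner bases, finitely many finitely generated modules and their filtration
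terms and quotients are defined, and free, over the ring of functions near a
generic point.

\subsection{Explicit solutions and orbit reduction.}

\begin{maintheorem}\label{thm-orbit}
A system of rank one is explicitly solvable if and only if it is locally the
orbit reduction of an unconstrained jet space by a Lie pseudogroup of
transformations $(x,u)\mapsto(x,\phi(x,u))$.
\end{maintheorem}

\begin{maintheorem}\label{thm-linear}
Every parametrization $J\to\EE$ of a system of rank one locally factors into
dominant morphisms $J\to\LL\to\EE$, where $\LL$ is a linear system, the module
of $\LL$ is the pullback of $\Oh$, and $\EE=\LL/\g$. There are two cases.
\begin{enumerate}
\item If $\Oh$ is free, then $\LL$ is the jet space of one function $v$, and
$\g$ consists of vector fields $\phi(x,v)\partial_v$.
\item If $\Oh$ is not free, then $\g$ consists of symmetries of $\LL$ that fix
$x$ and are affine in the unknowns.
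\end{enumerate}
\end{maintheorem}

The proofs are given in section \ref{sec-group}. The linearized fibers of
$\LL\to\EE$ are described by $\Oh/\Omega$. So the orbits depend on functions of
at most $k-2$ variables, and they are points when $\Omega=\Oh$.

\begin{cor}
An explicitly solvable system of rank one with a reflexive module is locally
isomorphic to a linear system.
\end{cor}

\begin{ex}
Let $k=3$. The invariants $p=v_1/v_3$, $q=v_2/v_3$ of the pseudogroup
$v\mapsto\phi(v)$ satisfy $p_2-q_1=qp_3-pq_3$. This equation belongs to the
first case. The linear equation $w^1_1+w^2_2+x^1w^2=0$ has a reflexive module
that is not free (see Example \ref{ex-div}). Its quotient by
$w\mapsto c(x^3)w$ belongs to the second case.
\end{ex}

\subsection{The criterion.}

Let $\Omega$ be torsion-free of rank one. Pairing with a nonzero
$\omega_0\in\Omega$ identifies $\Theta$ with a right ideal of $\DD$. Write its
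ideal of symbols as $\tau\ai$, where $\tau\in S$ and the elements of the
homogeneous ideal $\ai$ have no common factor. For $Z\in\Theta$ let
$\bar Z\in\ai$ be the symbol of $\pr{\omega_0}Z$ divided by $\tau$, and put
$\ord Z=\deg\bar Z$. Since there is no common factor,
\begin{equation}\label{eq-hartogs}
\Hom_S(\ai,L)=L\quad\text{for every free $S$-module } L.
\end{equation}

\begin{lemma}\label{lemma-order}
Let $M$ be a right $\DD$-module with a filtration bounded below, such that
$\gr M$ is torsion-free. A nonzero homomorphism $\lambda:\Theta\to M$ raises all
orders by the same integer $e$, and induces an injective $S$-linear map
$\ai\to\gr M$ of degree $e$.
\end{lemma}
\begin{proof}
Any nonzero $Z,Z'\in\Theta$ satisfy $ZC=Z'C'$ with nonzero $C,C'\in\DD$. Orders
add under multiplication, both in $\Theta$ and in $M$.
\end{proof}

In particular, for $\omega\in\Oh$ the symbol of $\pr\omega Z$ equals
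$\bar\omega\bar Z$ with $\bar\omega\in S$ independent of $Z$. Put
$\ord\omega=\deg\bar\omega$. The resulting filtrations $\Theta_m$ and $\Oh_m$ do
not depend on $\omega_0$. The module $\Oh$ is free if and only if $\ai=S$.

\begin{dfn}
A connection is an additive map $\nabla:\Oh\to\Oh\otimes\Oh$ that commutes with
the $D_i$ and satisfies
$$\nabla(f\omega)=df\otimes\omega+f\nabla\omega,\qquad
\nabla\Oh_m\subset\Oh\otimes\Oh_m\quad\text{for all } m.$$
It is symmetric if the tensor $\nabla df$ is symmetric for all $f\in K$.
\end{dfn}

\begin{maintheorem}\label{thm-criterion}
A system of rank one is explicitly solvable if and only if $\Omega$ is
torsion-free and $\Oh$ has a symmetric connection. This can be decided by
finitely many arithmetic operations, differentiations, and tests for zero in
$K$.
\end{maintheorem}

The proof occupies sections \ref{sec-obstruction}--\ref{sec-construct}, and the
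algorithm is described at the end of section \ref{sec-construct}.

\subsection{Changing the independent variables.}

Let $y^1,\dots,y^k$ be functions on a subdomain of $J$ with
$\det(D_iy^j)\neq0$. Denote by $J_y$ the same space, regarded as a system with
independent variables $y^i$ and total derivatives $d/dy^i$. Its module is still
free. The reductions in \cite{It} are morphisms from such systems.

\begin{maintheorem}\label{thm-contact}
Let $k\geq2$, and let $\EE$ have rank one.
\begin{enumerate}
\item If there is a dominant morphism $J_y\to\EE$ and $\Oh$ is free, then $\EE$
is locally the orbit reduction of the jet space of hypersurfaces in $\KK^{k+1}$
by a Lie pseudogroup of contact transformations.
\item $\EE$ is locally the orbit reduction of this jet space by a Lie group of
contact transformations if and only if $\Omega$ is torsion-free,
$\Oh=\DD\theta$ is free, $\dim_K\Oh/\Omega<\infty$, and
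\begin{equation}\label{eq-contact}
\theta\wedge D_1\theta\wedge\dots\wedge D_k\theta\wedge d\theta=0.
\end{equation}
\end{enumerate}
\end{maintheorem}

The form $d\theta$ is defined in section \ref{sub-free}, and the theorem is
proved in section \ref{sec-contact}.

\section{Connections and their obstruction.}\label{sec-obstruction}

In this section $\Omega$ is torsion-free of rank one. We put
$\alt(\omega\otimes\omega')=\omega\wedge\omega'$. For any connection the map
$d-\alt\nabla:\Omega\to\bigwedge^2\Oh$ is $\DD$-linear, and it vanishes exactly
when $\nabla$ is symmetric. In that case $\alt\nabla$ extends $d$ to $\Oh$.

\subsection{The free case.}\label{sub-free}

Let $\Oh=\DD\theta$. The connections are given by
$\nabla\theta=\alpha\otimes\theta$ with arbitrary $\alpha\in\Oh$. The module
$\bigwedge^2\Oh$ is a direct summand of a free module, so $d-\alt\nabla$ extends
uniquely to $\Oh$. Hence $d$ always extends to $\Oh$, and
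\begin{equation}\label{eq-free}
\text{a symmetric connection exists}\quad\Longleftrightarrow\quad
\theta\wedge d\theta=0 .
\end{equation}

The following remark applies whenever $d$ extends to $\Oh$. Let $J\to\EE$ or
$J_y\to\EE$ be dominant, and let $F\supset K$ and $\Omega_F$ be the field and
the module of the source. Since $\Omega_F$ is free, the inclusion
$F\otimes\Omega\subset\Omega_F$ extends to an inclusion
\begin{equation}\label{eq-inclusion}
F\otimes_K\Oh\subset\Omega_F .
\end{equation}
It commutes with $d$, because the defect is a $\DD$-linear map from the torsion
module $\Oh/\Omega$ to the torsion-free module $\bigwedge^2\Omega_F$.

\subsection{The non-free case.}

In the rest of this section $\ai\neq S$. Let $a$ be a new differential
indeterminate. For $Z\in\Theta$ the formula $\delta^Z_af=\pr{df}Z(a)$ defines a
derivation of $K$ that commutes with the $D_i$. We let it act on the
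coefficients of operators.

Let $V$ be the part of $\Theta\otimes K\{a\}$ that is linear in $a$. By the
Leibniz rule it has two descriptions,
\begin{equation}\label{eq-V}
V=\Theta\otimes(\DD a)=\Theta\otimes a\DD .
\end{equation}
In the first its elements are sums of terms $Z\cdot C(a)$, and in the second
they are sums of compositions $ZaB$, with $B,C\in\DD$. There are two commuting
right actions of $\DD$ on $V$: composition $v\mapsto vB$, and substitution
$a\mapsto C(a)$.

For $0\ne\omega\in\Oh$, applying $\pr\omega v$ to a second indeterminate $b$
gives a bilinear differential operator in $a$ and $b$. Exchanging $a$ and $b$
defines an involution $v\mapsto v^\dagger$ of $V$ that swaps the two
descriptions. Let $\ord v$ be the order of this operator in $b$, and $\deg v$
its total order, both diminished by $\ord\omega$. Let $\bar v(\xi,\eta)$ be its
total symbol divided by $\bar\omega(\xi+\eta)$. Here $\xi$ stands for the
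derivatives of $a$, and $\eta$ for those of $b$. The symbols of $Z\cdot C(a)$
and $ZaB$ are $\bar Z(\xi+\eta)\bar C(\xi)$ and $\bar Z(\xi+\eta)\bar B(\eta)$.
So $\deg$ is the tensor product filtration in both descriptions, and
$$\gr V=\bar V:=\ai(\xi+\eta)K[\xi,\eta]\simeq\ai\otimes S .$$
We have $\ord v\leq m$ if and only if $v\in\Theta_m\otimes(\DD a)$. The symbols
of these $v$ are the homogeneous elements of $\bar V$ of $\eta$-degree $\leq m$.

The $\DD$-bilinear maps from $\Theta\times\Theta$ to bilinear operators form the
space $\Oh\otimes\Oh$. Since $\Theta$ is reflexive, the formula
\begin{equation}\label{eq-dual}
(\nabla\omega)(Z,Z')=\delta^Z_a\pr\omega{Z'}-\pr\omega{\nabla_ZZ'}
\end{equation}
identifies connections with the biadditive rules $\nabla_ZZ'\in V$ that are
$\DD$-linear in $Z$ for the substitution action and satisfy
$$\nabla_Z(Z'B)=(\nabla_ZZ')B+Z'\delta^Z_aB,\qquad
\ord\nabla_ZZ'\leq\ord Z' .$$

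Lift a graded free resolution of $\ai$ to a filtered free resolution of
$\Theta$. We get a row $Y=(Y_1,\dots,Y_s)$ of generators of orders $r_j$, an
$s\times p$ matrix of relations $R$ with $\ord R_{jl}\leq r'_l-r_j$, and a
further matrix $R'$. They satisfy $YR=0$ and $RR'=0$, and their symbols
$\bar Y,\bar R,\bar R'$ begin the resolution of $\ai$. By \eqref{eq-hartogs},
\begin{equation}\label{eq-kernel}
\{c\in S^s:\ c\bar R=0\}=S\bar Y .
\end{equation}
In rows of length $s$ or $p$ we subtract $r_j$, respectively $r'_l$, from the
order, the total degree and the $\eta$-degree of each entry, and take the maximum
over the entries. Define
$$C^0=\{c\in V^s:\ord c\leq0\},\quad C^1=\{z\in V^p:\ord z\leq0\},\quad
\OO=C^1/C^0R .$$
These are right $\DD$-modules under substitution, and the first two are free of
finite rank. The {\it obstruction} is the homomorphism
$$\kappa:\Theta\to\OO,\qquad \kappa(Z)=[\,Y\delta^Z_aR\,].$$
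An operator $\nabla_Z$ is the same as a solution $c=\nabla_ZY\in C^0$ of
\begin{equation}\label{eq-connection}
cR+Y\delta^Z_aR=0 .
\end{equation}

For $t\geq0$ let $E_t$ be the component of degree $-t$ of $\ai^p/\ai^s\bar R$.
It is a finite-dimensional vector space. Let $\gamma_i\in E_1$ be the class of
$-\bar Y\partial_i\bar R=(\partial_i\bar Y)\bar R$, where $\partial_i$ are the
partial derivatives in $S$. Let $H$ be the span of the $\gamma_i$, and put
$\gamma=\sum\gamma_i\otimes D_i$. For $G\in\DD$ we have
$Y\,G(a)\,R=Y[G(a),R]$. This row has order $\leq-1$, and its part of order $-1$
represents $\gamma G\in E_1\otimes\DD$.

\begin{lemma}\label{lemma-depth}
We have $\dim H\geq2$. If $t\geq1$, $c\in C^0$, and $\ord(cR)\leq-t$, then
$$c=Y\,G(a)+c',\qquad \ord c'\leq-t,$$
where $G=0$ if $t\geq2$. The same holds for rows of symbols, with the
$\eta$-degree in place of the order.
\end{lemma}
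\begin{proof}
By \eqref{eq-kernel}, $\sum v^i\gamma_i=0$ implies that $\sum v^i\partial_i$
preserves $\ai$. If this held for a hyperplane of vectors $v$, then $\ai$ would
be generated by polynomials in one linear form. It would be principal, and hence
equal to $S$. So $\dim H\geq2$.

Suppose $\ord c=-i>-t$. The leading part of $c$ with respect to the order is
annihilated by $\bar R$. By \eqref{eq-kernel}, $i=0$ and this part is
$\bar Y\otimes G$ with $G\neq0$. Then $c-YG(a)$ has order $\leq-1$, which settles
the case $t=1$. If $t\geq2$, the part of order $-1$ of $cR$ gives $\gamma G=0$,
a contradiction. The statement for symbols is the same computation for the ideal
$\ai$ in the ring of operators with constant coefficients.
\end{proof}

Give $\OO$ the quotient filtration by $\deg$. Let $\OO_t\subset\OO$ be the image
of the rows of order $\leq-t$; it vanishes for large $t$. The lemma has three
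consequences.
\begin{enumerate}
\item[(A)] The map $c\mapsto cR$ is injective on $C^0$ and on its symbols (take
$t$ large). So it preserves $\deg$, and $\gr\OO=\gr C^1/(\gr C^0)\bar R$.
Solutions of \eqref{eq-connection} are unique. Therefore a connection exists if
and only if $\kappa=0$, and it is then unique.
\item[(B)] $\OO_t/\OO_{t+1}=E_t\otimes\DD$ for $t\neq1$, and
$\OO_1/\OO_2=(E_1\otimes\DD)/\gamma\DD$. The graded module of the latter is
$(E_1\otimes S)/\bar\gamma S$. Since $\dim H\geq2$, exterior multiplication by
$\bar\gamma$ embeds it in $\bigwedge^2E_1\otimes S$. So all these quotients are
torsion-free.
\item[(C)] An element of $\OO_t$ of degree $m$ has a representative $z$ with
$\ord z\leq-t$ and $\deg z=m$. Indeed, suppose $\ord z\le -t$ and $\deg z>m$.
Then $\bar z=\bar c\bar R$. By the lemma for symbols, $\bar c$ lifts to
$c\in C^0$ with $\ord(cR)\leq-t$, and $z-cR$ has smaller degree.
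\end{enumerate}

Put $Q=S^p/S^s\bar R$, written in the variables $\eta$. The inclusion
$\bar V\subset K[\xi,\eta]$ induces a $K[\xi]$-linear map
$$\beta:\gr\OO\to K[\xi]\otimes Q .$$

\begin{lemma}\label{lemma-beta}
The kernel of $\beta$ embeds, as a graded module, in a free $K[\xi]$-module
generated in positive degrees. In particular $\gr\OO$ is torsion-free. If
$0\neq\kappa(Z)\in\OO_t$, then the image under $\beta$ of the symbol of
$\kappa(Z)$ has $\eta$-degree $\leq-t-1$.
\end{lemma}
\begin{proof}
Let $\beta(\bar z)=0$, so that $\bar z\in K[\xi,\eta]^s\bar R(\eta)$. Using
$\xi+\eta$ and $\eta$ as variables, we can write $\bar z=c_1\bar R$ with
$c_1\in\bar V^s$. Using $\xi$ and $\eta$, we can write $\bar z=c_2\bar R$ with
$c_2$ of $\eta$-degree $\leq0$. By \eqref{eq-kernel}, $c_1-c_2=g\bar Y(\eta)$ for
a polynomial $g$. A different choice of $c_1$ changes $g$ by an element of
$\bar V$, because $\bar Y_j(\eta)$ is not a zero divisor modulo $\bar V$. A
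different choice of $c_2$ changes $g$ by an element of $K[\xi]$. We obtain a map
$$\ker\beta\to K[\xi,\eta]/(\bar V+K[\xi])\simeq K[\xi]\otimes(S/\ai)_{>0}.$$
It is injective: if $g=g_1+g_2$ with $g_1\in\bar V$ and $g_2\in K[\xi]$, then
$c_1-g_1\bar Y=c_2+g_2\bar Y$ lies in $\gr C^0$.

For the last statement choose a representative $z$ of $\kappa(Z)$ as in (C).
Since $Y\delta^Z_a(R)R'=-YR\,\delta^Z_aR'=0$, we have $zR'=0$. So the component
of $\bar z$ of $\eta$-degree $-t$ is a $K[\xi]$-combination of rows in $\ai^p$
annihilated by $\bar R'$. It suffices to show that the map
$\Ext^1(\ai,\ai)\to\Ext^1(\ai,S)$ is zero. For a regular sequence
$f_1,f_2\in\ai$ we have
$$\Ext^1(\ai,S)=\Ext^2(S/\ai,S)\simeq\Hom\bigl(S/\ai,S/(f_1,f_2)\bigr).$$
This module is annihilated by $\ai$, and its associated primes have height two.
So we may localize at such a prime. There $\ai$ has projective dimension $\leq1$.
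Hence $\Ext^1(\ai,\ai)=\ai\otimes_S\Ext^1(\ai,S)$, and its image is
$\ai\cdot\Ext^1(\ai,S)=0$.
\end{proof}

In the non-free case a connection is automatically flat.

\begin{lemma}\label{lemma-flat}
Let $\nabla$ be a connection, and let $Z,Z'$ be elements of $\Theta$ over a
differential field $F\supset K$. Extend $\delta^Z_a$ and $\delta^{Z'}_b$ to
derivations of $F$ that commute with the $D_i$ and are linear in $a$ and $b$
respectively. Extend $\nabla_Z$ and $\nabla_{Z'}$ by the Leibniz rule. If
$[\delta^Z_a,\delta^{Z'}_b]$ vanishes on $K$, then $[\nabla_Z,\nabla_{Z'}]$
vanishes on the elements of $\Theta$ defined over $K$.
\end{lemma}
\begin{proof}
The row $c=[\nabla_Z,\nabla_{Z'}]Y$ lies in $C^0$ over the field
$F\langle b\rangle$ and satisfies $cR=0$. Apply (A).
\end{proof}

\section{The second variation, and the necessity of the criterion.}
\label{sec-variation}

Let $J\to\EE$ be a parametrization of a system of rank one, and let $F$ be the
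field of $J$. Since $F\otimes\Omega\subset\Omega_F=\bigoplus\DD\,du^\alpha$, the
module $\Omega$ is torsion-free. We shall construct a symmetric connection.

Suppose first that $\Oh=\DD\theta$, and let $n$ be the order of $\theta$ in
$\Omega_F$. Then $\theta=\sum f^I_\alpha du^\alpha_I$ with $|I|\leq n$, so
$d\theta$ lies in the ideal generated by $(\Omega_F)_n$. It also lies in
$\bigwedge^2(F\otimes\Oh)$, and $(F\otimes\Oh)\cap(\Omega_F)_n=F\theta$. Hence
$\theta\wedge d\theta=0$, and \eqref{eq-free} applies.

From now on $\Oh$ is not free. We extend the scalars in section
\ref{sec-obstruction} to $F$; this does not affect the vanishing of $\kappa$.
After renumbering, the component of the parametrization along $du^1$ is a
nonzero element $X\in\Theta$. Put
$$n=\ord X,\qquad\sigma=\bar X,\qquad
\delta_a=\sum_I D^I(a)\,\partial/\partial u^1_I .$$
The derivation $\delta_a$ of $F$ extends $\delta^X_a$. For $f\in K$ the operator
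$A_f=\pr{df}X$ is the linearization of $f$ with respect to $u^1$, and
$\delta_aA_f$ is its second variation.

Write $X=Yh$, where $h$ is a column with $\ord h_j\leq n-r_j$. Let $R^+=(R,h)$,
and give the last column the weight $n$. Since $\bar Y\bar h=\sigma\neq0$,
formula \eqref{eq-kernel} shows that $\bar R^+$ is injective on rows. So the
left module $M=\DD^{p+1}/\DD^sR^+$ has the graded module
$\bar M=S^{p+1}/S^s\bar R^+$. Let $e\in M$ be the class of $(0,\dots,0,1)$. Then
$\bar M/S\bar e=Q$, and by \eqref{eq-kernel} the annihilator of $\bar e$ is
$\sigma S$. The second description in \eqref{eq-V} gives
$$V^{p+1}/V^sR^+=\Theta\otimes M,\qquad
\gr(\Theta\otimes M)=\ai\otimes\bar M\subset F[\xi]\otimes\bar M,$$
where $\ai$ is written in the variables $\xi+\eta$.

\begin{lemma}\label{lemma-bound}
The coset $Y\delta_aR^++C^0R^+$ contains a row of degree $\leq n$. If
$\kappa(X)\neq0$, then $\deg\kappa(X)\leq n$, and the image of its symbol under
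$\beta$ has $\xi$-degree $\leq n$.
\end{lemma}
\begin{proof}
Let $\varphi\in\Theta\otimes M$ be the class of $Y\delta_aR^+$. Take $f\in K$
with $df\neq0$. Applying $\delta_a$ to $\pr{df}YR^+=(0,A_f)$, we get
$$\pr{df}\varphi=(\delta_aA_f)\,e\quad\text{in }\DD\otimes M .$$
The function $f$ involves the derivatives of $u^1$ only up to the order
$\ord A_f=\ord df+n$. So $\delta_aA_f$ has at most this order in $a$, that is,
it lies in $\DD_{\ord df+n}\otimes a\DD$. Pairing with $df$ raises the order of
every element of $\Theta$ by exactly $\ord df$. Therefore
\begin{equation}\label{eq-phi}
\varphi\in\Theta_n\otimes M .
\end{equation}

Let $(z,T)$ be a row of least degree in the coset; we may assume that it is not
zero. Its symbol has a nonzero image in $\ai\otimes\bar M$. Otherwise the symbol
would be $\bar c\bar R^+$ with $\bar c\in\bar V^s$. The injectivity of $\bar R^+$
would force $\bar c$ to have $\eta$-degree $\leq0$, and we could lower the
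degree. So this image is the symbol of $\varphi$. In $F[\xi]\otimes\bar M$ it has
$\xi$-degree $\leq n$ by \eqref{eq-phi}, and $\eta$-degree $\leq0$ because
$\ord(z,T)\leq0$. Hence $\deg(z,T)\leq n$, and $\deg\kappa(X)\leq\deg z\leq n$.

Now let $z'=z-cR$ be a representative of $\kappa(X)$ of least degree. By (A),
$\deg c\leq n$. So $T'=T-ch$ has degree $\leq2n$ as an element of $V$, and
therefore
$$T'\in\Theta_n\otimes a\DD+\Theta\otimes a\DD_{n-1}.$$
The class of $(z',0)$ in $\Theta\otimes M$ is $\varphi-T'e$, and it lies in
$\Theta_n\otimes M+\Theta\otimes\DD_{n-1}e$. Since $S_{<n}\cap\sigma S=0$, the
graded space of this subspace is
$\ai_{\leq n}\otimes\bar M+\ai\otimes S_{<n}\bar e$. It contains the image of
$(\bar z',0)$. Reducing modulo $\bar e$ gives
$\beta(\bar z')\in\ai_{\leq n}\otimes Q$.
\end{proof}

\begin{prop}\label{prop-kappa}
The obstruction $\kappa$ vanishes.
\end{prop}
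\begin{proof}
Suppose $\kappa\neq0$. By Lemmas \ref{lemma-order} and \ref{lemma-beta},
$\kappa(X)\neq0$. Put $m=\deg\kappa(X)$. Then $\kappa$ induces an injective map
$\bar\kappa:\ai\to\gr\OO$ of degree $m-n\leq0$.

We claim that $\beta\bar\kappa(\sigma)\neq0$. Otherwise $\beta\bar\kappa=0$,
since its target is torsion-free. Then $\bar\kappa$ is a map of degree $\leq0$
into a free module generated in positive degrees, and it vanishes by
\eqref{eq-hartogs}. This proves the claim.

Let $t$ be the largest integer with $\kappa(X)\in\OO_t$. By Lemmas
\ref{lemma-beta} and \ref{lemma-bound}, the element $\beta\bar\kappa(\sigma)$ has
$\eta$-degree $\leq-t-1$ and $\xi$-degree $\leq n$. Hence
$$m\leq n-t-1 .$$
By (B) the module $\OO/\OO_t$ is torsion-free, so $\kappa(\Theta)\subset\OO_t$.
We get a nonzero homomorphism $\kappa_t:\Theta\to\OO_t/\OO_{t+1}$. Filter its
target by the order in the factor $\DD$ of (B). By (C), $\kappa_t(X)$ has order
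at most $m+t\leq n-1$. Thus {\it $\kappa_t$ lowers orders.} By
\eqref{eq-hartogs}, no nonzero homomorphism $\Theta\to\DD$ lowers orders.
Therefore $t=1$, the projection of $\kappa_1$ to $(E_1/H)\otimes\DD$ is zero, and
$\kappa_1$ takes values in
$$\Theta_H=(H\otimes\DD)/\gamma\DD .$$

The symbol of $\kappa_1$, followed by exterior multiplication by $\bar\gamma$, is
a nonzero map $\ai\to\bigwedge^2H\otimes S$ of degree $\leq0$. By
\eqref{eq-hartogs} it is the multiplication by a constant $\mu\in\bigwedge^2H$.
Since $\mu\wedge\gamma_i=0$ for all $i$, we have $\dim H=2$. Writing $\gamma$ in
a basis of $H$, we get
\begin{equation}\label{eq-ThetaH}
\Theta_H=\DD^2\Big/\binom{\ell_1(D)}{\ell_2(D)}\DD
\end{equation}
with independent linear forms $\ell_1,\ell_2$. The graded module of $\Theta_H$ is
the ideal $(\ell_1,\ell_2)$, and up to a scalar the symbol of $\kappa_1$ is an
inclusion $\ai\subset(\ell_1,\ell_2)$. So the graded module of the cokernel of
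$\kappa_1$ is supported in codimension $\geq2$, and $\kappa_1$ induces an
isomorphism of the double duals. As $\Theta$ is reflexive and $\Theta_H$ is
torsion-free, $\kappa_1$ is an isomorphism. In particular $\ai=(\ell_1,\ell_2)$.

Choose the basis of $H$ so that the coefficient matrix of $\ell_1,\ell_2$ is in
reduced echelon form. Since $\kappa(X)\in\OO_1$, we have
$\bar Y\delta_a\bar R=c\bar R$ with $c\in\ai^s\otimes\DD a$. Thus
$(\delta_a\bar Y+c)\bar R=0$, and \eqref{eq-kernel} gives
$\delta_a\ai\subset\ai\otimes\DD a$. The forms $\delta_a\ell_j$ have zero
coefficients in the pivot positions, so they vanish. Hence $\delta_a$ annihilates
the relation in \eqref{eq-ThetaH}. Differentiating the coefficients in this
presentation defines an operator $\nabla_X$ on $\Theta$ that preserves orders.
By \eqref{eq-connection}, $\kappa(X)=0$, a contradiction.
\end{proof}

\begin{prop}
The connection given by Proposition \ref{prop-kappa} is symmetric.
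\end{prop}
\begin{proof}
Put $T=(\nabla_XY)h+Y\delta_ah\in V$. The row $(0,T)$ lies in the coset of Lemma
\ref{lemma-bound}, so it differs from a row of degree $\leq n$ by some $cR^+$.
The first $p$ entries and (A) give $\deg c\leq n$. Hence $T$ has degree $\leq2n$
in $V$. By \eqref{eq-dual},
$$\delta_aA_f=(\nabla df)(X,X)+\pr{df}T,\qquad f\in K .$$
The left side is a second variation, so it is symmetric in $a$ and $b$. Hence
$\pr{df}{T-T^\dagger}$ is the value at $(X,X)$ of an element of $\Oh\otimes\Oh$,
and its symbol is divisible by $\sigma(\xi)\sigma(\eta)$. Take $df\neq0$. The
factor $\overline{df}(\xi+\eta)$ is prime to $\sigma(\xi)\sigma(\eta)$. So the
symbol of $T-T^\dagger$, which has degree $\leq2n$, is a scalar multiple of
$\sigma(\xi)\sigma(\eta)$. It is also skew-symmetric. Thus $T=T^\dagger$, and
$(\nabla df)(X,X)$ is symmetric for all $f$. Evaluation at $(X,X)$ is injective,
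so $\nabla df$ is symmetric.
\end{proof}

\section{Constructing a parametrization, and the proof of Theorem
\ref{thm-criterion}.}\label{sec-construct}

Riquier's theorem \cite[Chapter VIII]{Ri} states that a passive orthonomic
analytic system has an analytic solution for any analytic initial data
prescribing its parametric derivatives. We use it in the following form.

\begin{lemma}\label{lemma-riquier}
Let $\partial_1,\dots,\partial_N$ be commuting vector fields on a domain $\BB$,
and let $\tau^1,\dots,\tau^N$ be functions with $\partial_i\tau^j=\delta_i^j$.
Suppose that a finite tuple $f$ of functions on $\BB$ satisfies finitely many
analytic equations $\Phi(\tau,f,\partial f,\dots)=0$. Then for every generic
point $z\in\BB$ and every $m$ these equations have an analytic solution
$g(\tau)$ with $\partial^Ig(\tau(z))=\partial^If(z)$ for $|I|\leq m$.
\end{lemma}
\begin{proof}
Rank the derivatives of the components of $f$ by order, then lexicographically,
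then by component. Call a derivative principal if its differential is a
meromorphic combination of $\dd\tau$ and the differentials of lower derivatives,
and parametric otherwise. Taking Lie derivatives shows that the derivatives of a
principal derivative are principal. By Dickson's lemma all principal derivatives
come from finitely many minimal ones. Near a generic point each of these is an
analytic function of $\tau$ and of lower parametric derivatives. This is an
orthonomic system satisfied by $f$.

The parametric derivatives and $\tau$ are functionally independent, so they
satisfy no nontrivial analytic relation. Hence the system is passive, and each
$\Phi$ reduces to zero modulo it. We may assume that $m$ exceeds the orders of
all these equations. Apply Riquier's theorem, prescribing the parametric
derivatives as at $z$ up to the order $m$, and as zero beyond.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm-criterion}.} The necessity was proved in
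section \ref{sec-variation}. Conversely, let $\nabla$ be a symmetric connection.
We first adjoin differential indeterminates $\lambda$ to $\EE$, choose a nonzero
$X\in\Theta$ depending on them, and extend $\delta_a=\delta^X_a$ to the $\lambda$
so that $[\delta_a,\delta_b]=0$. The extension is required to commute with the
$D_i$. Write $\nabla_a$ for the corresponding extension of $\nabla_X$. By
\eqref{eq-dual} and the symmetry of $\nabla$,
\begin{equation}\label{eq-commutator}
[\delta_a,\delta_b]f=\pr{df}{\nabla_aX}(b)-\pr{df}{\nabla_bX}(a),\qquad f\in K.
\end{equation}

{\it The non-free case.} Take a basis $Z_\alpha$ of a nonzero space $\Theta_m$,
and put $X=\sum Z_\alpha\lambda^\alpha$. The connection preserves $\Theta_m$, so
the condition $\nabla_aX=0$ defines $\delta_a\lambda^\alpha$. By
\eqref{eq-commutator}, $[\delta_a,\delta_b]$ vanishes on $K$. Lemma
\ref{lemma-flat} now gives
$0=[\nabla_a,\nabla_b]X=\sum Z_\alpha[\delta_a,\delta_b]\lambda^\alpha$, as
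required.

{\it The free case.} Let $Z$ generate $\Theta$. Adjoin
$\lambda_0,\lambda_1,\dots$, and put $X=Z\lambda_0$. We have
$\nabla_aZ=Z\,G(a)$ for an operator $G$. Define the derivation $\delta_1$,
corresponding to $a=1$, on the new variables by
$\delta_1\lambda_j=\lambda_{j+1}$, and then set
$$\delta_a\lambda_0=a\lambda_1-\lambda_0\bigl(G(a)-aG(1)\bigr),\qquad
\delta_a\lambda_j=\delta_1^{\,j}(\delta_a\lambda_0).$$
Then $\nabla_aX=Za(\lambda_1+\lambda_0G(1))$, so \eqref{eq-commutator} vanishes.
By construction $[\delta_1,\delta_a]=0$ on all the $\lambda_j$. Put
$\rho(a,b)=[\delta_a,\delta_b]\lambda_0$. The Jacobi identity, applied to $f\in
K$, shows that $\pr{df}Z$ annihilates
$$\rho(a,b)c+\rho(b,c)a+\rho(c,a)b .$$
Trilinear operators form a torsion-free module, so this sum is zero. Taking
$c=1$ gives $\rho=0$. Applying $\delta_1^{\,j}$ gives
$[\delta_a,\delta_b]\lambda_j=0$.

In both cases adjoin one more indeterminate $u$ with $\delta_au=a$. After
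shrinking $\EE$, all this takes place on a domain $\BB$. Write
$\delta_a=\sum D^I(a)\,\partial_I$. The vector fields $\partial_I$ commute, and
$[\partial_I,D_i]=\partial_{I-1_i}$. Hence the fields
$$\partial_{x^i}=D_i-\sum_Iu_{I+1_i}\partial_I$$
commute with each other and with the $\partial_I$. Together these fields are
dual to the functions $x^i,u_I$. There is an $N$ such that $\partial_Iw=0$ for
$|I|>N$. Substituting $D_i=\partial_{x^i}+\sum u_{I+1_i}\partial_I$ in the
equations of $\EE$ turns them into differential equations for $w$ in finitely
many of the variables $x^i,u_I$. Add the equations $\partial_Iw=0$ for those of
these variables that have $|I|>N$. Lemma \ref{lemma-riquier} gives an analytic
solution $W(x,u_I)$, that is, a morphism from a subdomain of $J$ to $\EE$. Since
$X\neq0$, we can choose $W$ to depend on the $u_I$.

It remains to check dominance. Near a generic point $\Omega$ embeds in $\DD$ with
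a cokernel that is free over the functions. So its pullback is a left ideal in
the ring of operators on $J$. The map from this ideal to the module of $J$ is
nonzero, and is therefore injective. Thus the morphism is a parametrization. The
last assertion of the theorem follows from the algorithm below. \qed

\bigskip
\noindent{\bf The practical algorithm.} Each step is a Gr\"obner basis
computation over $\DD$, of the kind described in \cite{CQR}.

\noindent{\bf 1.} Compute $\Theta$ and $\Oh$ from the linearized equations. If
$\Omega\to\Oh$ is not injective, the system is not explicitly solvable.

\noindent{\bf 2.} Compute $\ai$. If $\ai=S$, find the generator $\theta$ and the
form $d\theta$. The system is explicitly solvable exactly when
$\theta\wedge d\theta=0$.

\noindent{\bf 3.} If $\ai\neq S$, solve \eqref{eq-connection} for
$Z=Y_1,\dots,Y_s$. This is a membership problem in the free module $C^1$. The
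system is explicitly solvable exactly when the solutions exist and $\nabla dw$ is
symmetric for each unknown $w$.

\begin{ex}\label{ex-div}
The equation
$$w^1_1+w^2_2=f(x^1,x^2,w^1,w^2)$$
is explicitly solvable if and only if $f$ is affine in $w$. To see this, put
$f_j=\partial f/\partial w^j$. The module $\Omega$ has the single relation
$\sum(D_j-f_j)dw^j=0$. Its graded module is the ideal $(\xi_1,\xi_2)$, so it is
torsion-free, and its order filtration is the usual one up to a shift. If $f$ is
affine, then $\nabla dw^j=0$ defines a symmetric connection.

Let $B=[D_1-f_1,D_2-f_2]=D_2f_1-D_1f_2$. If $B\neq0$, the relation has a right
inverse. Then $\Omega$ is projective, hence reflexive, and it is not free because
$(\xi_1,\xi_2)$ is not principal. If $f$ is not affine, then $B$ depends on the
first derivatives of $w$. So $\Oh=\Omega$, and a connection has the form
$\nabla dw^i=\sum\alpha^i_j\otimes dw^j$. Apply it to the relation. The terms of
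first order give $\alpha^i_j=\alpha\delta^i_j$, and the remaining terms give
$D_j\alpha=df_j$. Hence $dB=0$, a contradiction.
\end{ex}

\section{Reconstructing the pseudogroup, and the proofs of Theorems
\ref{thm-orbit} and \ref{thm-linear}.}\label{sec-group}

\noindent{\bf Proof of Theorem \ref{thm-linear}.} Let $\nabla$ be a symmetric
connection, and use the inclusion \eqref{eq-inclusion}.

{\it The linear system.} If $\Oh=\DD\theta$, then $\theta\wedge d\theta=0$. By the
Frobenius theorem, with $x$ as a parameter, locally $dv=g\theta$ for functions
$v$ and $g\neq0$ on $J$. Let $\LL$ be the jet space of $v$.

If $\Oh$ is not free, extend $\nabla$ to $F\otimes\Oh$ by the Leibniz rule. Lemma
\ref{lemma-flat}, applied to the fields
$\sum D^I(a)\partial/\partial u^\alpha_I$, shows that it is flat. Choose $r$ so
that $\Oh_r$ generates $\Oh$ and contains the components of $dw$. Locally
$F\otimes\Oh_r$ has a parallel basis. Parallel forms are closed, because
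$d=\alt\nabla$. So this basis is $dv$, where $v$ is a column of functions. We
normalize $v$ to vanish on the jets of one fixed function $u_0(x)$.

Let $\DD^0$ be the ring of operators whose coefficients depend only on $x$, and
let $P$ be the $\DD^0$-module generated by $dv$. Its elements are parallel.
Parallel forms that are dependent over $F$ are dependent over the functions of
$x$, so $F\otimes P=F\otimes\Oh$. By the normalization, $v$ satisfies every
$\DD^0$-linear relation satisfied by $dv$. Let $\LL$ be the linear system formed
by these relations.

In both cases $v$ defines a dominant morphism $J\to\LL$. The forms $dw$ are
combinations of finitely many $d(D^Iv)$, so locally $w$ is a function on $\LL$.
This gives a dominant morphism $\LL\to\EE$, under which $\Oh$ pulls back to the
module of $\LL$.

{\it The symmetries.} Put $N=\Oh/\Omega$, and shrink $\EE$ so that $N$ is free
over the functions. Let $\BB\to\LL$ be the bundle of vectors $\nu$ tangent to the
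fibers of $\LL\to\EE$. It is dual to $N$. So each $\omega\in\Oh$ defines a
function $[\omega]=\iota_\nu\omega$ on $\BB$, which depends only on the class of
$\omega$ in $N$. Extend $D_i$ and $d$ to $\BB$ by
\begin{equation}\label{eq-bott}
D_i[\omega]=[D_i\omega],\qquad d[\omega]=-\iota_\nu d\omega .
\end{equation}
This is well defined because $d\Omega\subset\bigwedge^2\Omega$, and $d$ commutes
with the $D_i$. The map $d^2:N\to\bigwedge^2\Oh\otimes N$ is $\DD$-linear, with a
torsion source and a torsion-free target, so it vanishes. Thus \eqref{eq-bott}
is a flat connection, and the coordinate vector fields of $\LL$ lift to commuting
vector fields on $\BB$.

Let $L_\nu=d\iota_\nu+\iota_\nu d$. By \eqref{eq-bott}, $L_\nu\omega=0$ for all
$\omega\in\Oh$. Consider the functions $\phi=\iota_\nu dv$ on $\BB$. In the free
case
$$d\phi=L_\nu(g\theta)=(\iota_\nu dg)\,\theta$$
is a multiple of $dv$. In the non-free case let the column $\omega$ be a basis of
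$\Oh_r$ over $K$, and write $\nabla\omega=\Gamma\otimes\omega$ and $dv=g\omega$.
Then $dg=-g\Gamma$, and hence $d\Gamma=\Gamma\wedge\Gamma$. Therefore
$$d\phi=-g[\Gamma]g^{-1}dv,\qquad d[\Gamma]=\Gamma[\Gamma]-[\Gamma]\Gamma,\qquad
d\bigl(g[\Gamma]g^{-1}\bigr)=0 .$$
So with respect to the lifted coordinate fields $\phi$ depends only on $x$ and
$v$, and it is affine in $v$ in the non-free case. Moreover
$\iota_\nu d(D^Iv)=D^I\phi$ and $\iota_\nu dw=0$.

Let $\g$ be the sheaf of symmetries $\phi(x,v)\partial_v$ of $\LL$ whose
prolongations annihilate $w$, and which are affine in the non-free case. We have
shown that the functions $\phi$ on $\BB$ satisfy the finitely many linear
determining equations of $\g$. By Lemma \ref{lemma-riquier}, for a generic point
$(z,\nu)\in\BB$ there is a germ of $\g$ that agrees with $\nu$ at $z$ on any
prescribed finite set of coordinates. Hence, for generic $z$, a covector
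annihilating $\g$ annihilates every $\nu$. Such a covector is a pullback from
$\EE$. Thus $\EE=\LL/\g$. \qed

\bigskip
\noindent{\bf Proof of Theorem \ref{thm-orbit}.} An orbit reduction of $J$ is
explicitly solvable by definition. The converse follows from Theorem
\ref{thm-linear} if $\Oh$ is free. Otherwise let $\Theta^0=\Hom(P,\DD^0)$, and
choose a basis $Z_1,\dots,Z_q$ of a nonzero space $\Theta^0_m$ over the functions
of $x$. The linear operator
$$\rho(u)=\sum_\alpha\pr{dv}{Z_\alpha}(u^\alpha)$$
defines a morphism from the jet space of $u^1,\dots,u^q$ to $\LL$. The map
$P\to(\DD^0)^q$ is injective, so the equations of $\LL$ are all the compatibility
conditions of $\rho(u)=v$. We use the existence theorem for analytic linear
systems \cite{Gs}. Near a generic $x$ it says that $\rho(u)=v$ has an analytic
solution whenever $v$ satisfies these conditions, and that every finite jet of a
formal solution of $\rho(u)=0$ is the jet of an analytic solution. In particular,
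$\LL$ is the orbit reduction of the jet space by the translations along
$\ker\rho$.

Every element of $\g$ is the sum of a translation by a solution of $\LL$ and a
linear field. The translation lifts through $\rho$ by the existence theorem. The
linear field is an endomorphism $c$ of $P$ preserving $P_r$. Pairing with an
element of order $r$ shows that $Z\mapsto Z\circ c$ does not raise orders. Hence
$Z_\alpha\circ c=\sum Z_\beta c^\beta_\alpha(x)$, and the field
$\sum c^\beta_\alpha u^\alpha\partial_{u^\beta}$ is a lift of $c$.

Now take the sheaf of all fields $\sum\phi^\alpha(x,u)\partial_{u^\alpha}$ whose
prolongations annihilate $w$. It is given by linear determining equations, and it
contains the translations along $\ker\rho$ and lifts of all elements of $\g$. A
covector annihilating it is therefore the pullback of a covector on $\LL$ that
annihilates $\g$. So it is a pullback from $\EE$. \qed

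\section{Contact transformations, and the proof of Theorem
\ref{thm-contact}.}\label{sec-contact}

Let $J_y\to\EE$ be dominant, so that the $y^i$ are the pullbacks of the
independent variables of $\EE$, and let $\Oh=\DD\theta$. Let $n$ be the order of
$\theta$ in $\Omega_F$. The exterior derivative of a contact form of order $n$
lies in the ideal generated by the contact forms of order $\leq n+1$. As in
section \ref{sec-variation}, it follows that $d\theta\in\Oh\wedge\Oh_1$. This is
\eqref{eq-contact}. It can be written as
\begin{equation}\label{eq-darboux}
\dd\theta=\alpha\wedge\theta+\sum_i(\dd y^i+\beta^i)\wedge D_i\theta,\qquad
\alpha,\beta^i\in\Oh .
\end{equation}
The $2k+1$ forms $\theta$, $D_i\theta$, $\dd y^i+\beta^i$ are independent. By the
Darboux theorem, $\theta$ is locally a multiple of
$\vartheta=\dd v-\sum p_i\dd z^i$, where $\dd z,\dd v,\dd p$ span the same space
as these forms. The plane spanned by the $D_i$ projects to a Legendre plane, so
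we can choose the $\dd z^i$ independent on it. Then $p_i=dv/dz^i$, and $(z,v)$
defines a dominant map to the jet space $\LL$ of hypersurfaces $v=v(z)$. The
contact forms of $\LL$ span $F\otimes\Oh$. The forms $\dd y^i$ and $\dd w$ lie in
the span of $\dd z$ and $F\otimes\Oh$, so $y$ and $w$ are functions on $\LL$. We
obtain a dominant morphism $\LL_y\to\EE$, under which $\Oh$ pulls back to the
module of $\LL_y$.

The construction \eqref{eq-bott} applies to this morphism. It gives
$L_\nu\theta=0$, and $L_\nu$ commutes with the $D_i$. So $L_\nu\vartheta$ is a
multiple of $\vartheta$, and the function $\phi=\iota_\nu\vartheta$ has its
differential $L_\nu\vartheta-\iota_\nu\dd\vartheta$ in the span of
$\dd z,\dd v,\dd p$. The components of $\nu$ are then given by the prolongation
formulas for the contact field with generating function $\phi$. Thus $\phi$
satisfies the determining equations of the contact fields annihilating $y$ and
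$w$. Lemma \ref{lemma-riquier} proves the first statement of the theorem, as in
section \ref{sec-group}.

Suppose now that $\EE$ is the reduction of the jet space of hypersurfaces by a
Lie group. Then $\Omega_F/(F\otimes\Omega)$ has finite dimension, so it is
supported in codimension $k\geq2$. Hence $F\otimes\Oh=\Omega_F$. Thus $\Oh$ is
free, $\Oh/\Omega$ has finite dimension, and \eqref{eq-contact} holds by the first
paragraph.

Conversely, assume these conditions. The operator $\dd$ acts on the exterior
algebra generated by $\Oh$ and the $\dd x^i$. Its square is zero, because $d^2$ is
$\DD$-linear and vanishes on $\Omega$. This algebra is obtained from the forms on
$\EE$ by adjoining finitely many generators, whose derivatives involve finitely
many coordinates. So it comes from a transitive Lie algebroid over a
finite-dimensional domain. Such an algebroid is locally that of a trivial
principal bundle with a Lie structure group $G$ \cite{Ma}. Thus our algebra is
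the algebra of $G$-invariant forms on $\EE\times G$.

The vector fields annihilating $\Oh$ make $\EE\times G$ a system whose module is
the pullback of $\Oh$. On it \eqref{eq-darboux} holds with $y=x$, and the Darboux
coordinates give a morphism to $\LL_y$ inducing an isomorphism of modules. The
unknowns of each of these two systems are therefore functions on the other, and
the morphism is a local isomorphism. The group $G$ preserves $\theta$, so it acts
by contact transformations, and its orbit space is $\EE$. \qed

\end{document}
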